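# A parity proof of relative-perfectness in dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landi and Scaramuccia proved that a simplicial complex of dimension at most two, filtered by a component-wise injective function on its vertices, carries a relative-perfect discrete gradient, and that the homotopy expansion algorithm finds one. We give a short direct proof. Pair simplices greedily inside each level set. When no pairing is possible, every remaining simplex has zero or two remaining facets, so no single simplex is a boundary. Hence each critical simplex accounts for exactly one dimension of relative homology. The proof uses neither the Morse complex nor links or spanning forests, and it needs weaker hypotheses.

## 1. The theorem

Let $K$ be a finite simplicial complex. A *facet* of a simplex is a face of codimension one. As in [LS], coefficients are in $\mathbb Z/2$. Section 4 treats all other coefficients.

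Order $\mathbb Z^n$ coordinatewise. Let $f:K\to\mathbb Z^n$ be *monotone*, meaning that $f(\sigma)\preceq f(\tau)$ whenever $\sigma\subseteq\tau$. Put
$$K^u=\{\sigma: f(\sigma)\preceq u\},\qquad K^{<u}=\bigcup_{i=1}^nK^{u-e_i},\qquad L_u=K^u\setminus K^{<u}=f^{-1}(u).$$
The sets $L_u$ are the *level sets*. A function given only on the vertices is extended to a monotone function by $f_i(\sigma)=\max_{v\in\sigma}f_i(v)$.

A *discrete vector field* $V$ is a set of disjoint pairs $(\sigma,\tau)$ with $\sigma$ a facet of $\tau$. Unpaired simplices are *critical*. We write $m_q(u)$ for the number of critical $q$-simplices in $L_u$. The field $V$ is:

- a *gradient* if it has no closed path, that is, no cyclic sequence of pairs $(\sigma_j,\tau_j)\in V$ in which each $\sigma_{j+1}$ is a facet of $\tau_j$ other than $\sigma_j$;
- *consistent* with the filtration if $f(\sigma)=f(\tau)$ for every pair;
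- *relative-perfect* if $m_q(u)=\dim H_q(K^u,K^{<u})$ for all $q$ and $u$.

**Theorem 1** (Landi–Scaramuccia [LS]). *Let $\dim K\le2$, and let $f$ be the extension of a function from the vertices to $\mathbb Z^n$ whose components are injective.*

*(a) There is a relative-perfect gradient consistent with the filtration $\{K^u\}$.*

*(b) Running the routine* HomotopyExpansion *on each level set produces such a gradient.*

Part (a) is the theorem as stated in [LS, Section 5]. Part (b) is what its proof establishes, and it shows that the algorithms of [AKLM] and [SIDL] are optimal in dimension two. We prove both parts.

### Previous proofs

Robins, Wood and Sheppard [RWS] introduced the routine. They proved its optimality for one-parameter filtrations of two- and three-dimensional images.

The proof of Theorem 1 in [LS] has two stages.

1. It starts from the theorem that the Morse complex preserves persistent homology. A Mayer–Vietoris induction and the five lemma transfer this to the pairs $(K^u,K^{<u})$.
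2. It shows that the relative Morse differential vanishes. This takes five further lemmas, which describe the level sets, exclude branching of gradient paths, and follow the routine to show that certain paths end at the same simplex. A case analysis concludes.

Fugacci, Landi and Varlı [FLV, Section 4.2] prove existence for $n=1$ on combinatorial manifolds of dimension at most three. They construct a perfect gradient on each lower link and cone it to the lower star. This is the simplest earlier approach I know, and it can be adapted to give (a). One must then describe each level set by a link, identify its relative homology with the shifted reduced homology of that link, build a perfect gradient on the link from a spanning forest, and transport it back. This constructs its own field, so (b) needs a further argument.

### What is new

We replace these steps by one parity observation about the following rule.

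**Greedy rule.** Start with $R=L_u$, and repeat until $R$ is empty:

- **(P)** If some $\tau\in R$ has exactly one facet $\sigma$ in $R$, pair $\sigma$ with $\tau$ and delete both from $R$.
- **(C)** Otherwise, choose any $\gamma\in R$ with no facet in $R$, declare it critical, and delete it.

A step is always possible, since a simplex of least dimension in $R$ has no facet in $R$.

**Theorem 2.** *Let $f:K\to\mathbb Z^n$ be monotone, and suppose that*

$$\text{every simplex has at most two facets in its own level set.}\tag{$*$}$$

*Then the greedy rule, run on every level set with arbitrary choices, produces a consistent relative-perfect gradient.*

The rule itself is known. Step (P), and the fact that it preserves homology, is the coreduction of Mrozek and Batko [MB]. Its use to build gradients, with acyclicity read from the order of deletion, is found in [HMMN, MN]. The new point is the treatment of step (C). Under $(*)$, the familiar argument that a vertex is not a boundary applies to every critical simplex at the moment it is chosen.

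## 2. The proof

**Proof of Theorem 2.** Each pair lies in one level set, so the field is consistent.

*There is no closed path.* Along a path we have $f(\sigma_{j+1})\preceq f(\tau_j)=f(\sigma_j)$, so a closed path stays in one level set. When $(\sigma_j,\tau_j)$ was deleted, $\sigma_j$ was the only remaining facet of $\tau_j$. So $\sigma_{j+1}$ was deleted strictly before $\sigma_j$. This cannot hold all the way round a cycle.

*The count.* Let $C(R)$ be the graded vector space with basis $R$, and let $\partial\tau$ be the sum of the facets of $\tau$ in $R$. At the start, this is the chain complex of the pair $(K^u,K^{<u})$.

The simplices deleted in one step span a subcomplex $D$ of $C(R)$. Indeed, in (P) we have $\partial\tau=\sigma$ and $\partial\sigma=\partial\partial\tau=0$, and in (C) we have $\partial\gamma=0$. So the step replaces $C(R)$ by the chain complex $C(R)/D$.

In step (P), $D$ has zero homology, so the homology of $C(R)$ does not change.

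In step (C), no simplex of $R$ has exactly one facet in $R$. By $(*)$, each has zero or two. Therefore **every boundary has an even number of terms**. Let $E$ consist of the chains with an even number of terms in degree $\dim\gamma$, and of all chains in the other degrees. Then $E$ contains all boundaries, so it is a subcomplex, and
$$C(R)=\langle\gamma\rangle\oplus E$$
as chain complexes. Deleting $\gamma$ therefore lowers the dimension of homology by one in degree $\dim\gamma$, and leaves the other degrees unchanged.

Thus $\dim H_q(C(R))$ starts at $\dim H_q(K^u,K^{<u})$, drops by one for each critical $q$-simplex, changes at no other step, and ends at $0$. Hence $m_q(u)=\dim H_q(K^u,K^{<u})$. ∎

**Proof of Theorem 1(a).** Vertices and edges have at most two facets. In a triangle, the edge opposite the vertex with largest $f_1$ has a smaller value of $f_1$ than the triangle. So $(*)$ holds, and Theorem 2 applies. ∎

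## 3. The algorithm

For Theorem 1(b), it only remains to check that HomotopyExpansion follows the greedy rule.

**Its input.** Let $L_u$ be nonempty, and let $v_i$ be the unique vertex with $f_i(v_i)=u_i$. Every simplex of $L_u$ contains $\sigma=\{v_1,\dots,v_n\}$, where the $v_i$ need not be distinct. It follows that $f(\sigma)=u$. So $L_u$ consists of the cofaces of $\sigma$ with value $u$. This is the *lower star* of $\sigma$, on which the routine is run.

**The routine** [LS, Appendix]. Let $R$ be the set of simplices of $L_u$ not yet classified as paired or critical. Let $d(\alpha)$ be the number of facets of $\alpha$ in $R$.

If $L_u=\{\sigma\}$, the routine declares $\sigma$ critical. Otherwise it pairs $\sigma$ with a cofacet in $L_u$, and puts all remaining simplices with $d=0$ in a list $Q_0$. After this and every later classification, those cofaces in $L_u$ of the newly classified simplices that have $d=1$ are put in a list $Q_1$. Until both lists are empty, it does the following.

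- If $Q_1$ is nonempty, remove its first element $\alpha$. If $d(\alpha)=0$, put $\alpha$ in $Q_0$. Otherwise pair $\alpha$ with its facet in $R$, and remove that facet from $Q_0$.
- If $Q_1$ is empty, remove the first element of $Q_0$ and declare it critical.

The order within the lists plays no role below.

**Proof of Theorem 1(b).** The case $L_u=\{\sigma\}$ is a step (C). Otherwise the first pairing is a step (P), because a cofacet of $\sigma$ has no other facet in $L_u$.

The other cofacets of $\sigma$ then have $d=0$, and they stay in $Q_0$ until classified. Any further simplex is a triangle with $\sigma$ as a vertex, and it starts with $d=2$. It enters $Q_1$ exactly once, when $d$ drops to $1$. It leaves $Q_1$ only to be paired or, with $d=0$, to move to $Q_0$.

So the lists together hold exactly the unclassified simplices with $d\le1$, and those with $d=1$ are in $Q_1$. Every pairing is therefore a step (P). A critical simplex is chosen only when $Q_1$ is empty, so every such choice is a step (C). At termination no simplex of $R$ has $d=0$, so $R$ is empty. Theorem 2 applies. ∎

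## 4. What else the proof gives

**Arbitrary coefficients.** In the setting of Theorem 1, orient each simplex by listing its vertices in decreasing order of $f_1$. In
$$\partial[a,b]=[b]-[a],\qquad \partial[a,b,c]=[b,c]-[a,c]+[a,b],$$
the first term on each right-hand side lies outside the level set. So at a step (C), the boundary of each remaining simplex is zero or a difference of two simplices.

The proof of Theorem 2 now applies with "coefficient sum zero" in place of "an even number of terms". For every commutative ring $\Lambda$, it gives
$$H_q(K^u,K^{<u};\Lambda)\cong\Lambda^{m_q(u)}.$$
In particular, the same gradient is relative-perfect over every field.

**Weaker hypotheses.** The proof of Theorem 1(a) uses the injectivity of only one component. More generally, in dimension two, $(*)$ says only that no triangle has the same value as all three of its edges. The filtration need not come from vertex values, a limitation noted in the conclusions of [LS].

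For example, Theorem 2 applies to the 2-skeleton of the Vietoris–Rips filtration of a finite metric space without equilateral triangles. Take $f_1$ to be the position of a simplex's diameter in the increasing list of distances. The other components may be arbitrary monotone functions.

**Other cells.** The proof of Theorem 2 applies unchanged to finite regular CW complexes, where the boundary modulo 2 is again the sum of the facets. A polygon has only two edges at its highest vertex. So Theorem 1(a) holds for all regular CW complexes of dimension at most two, including cubical ones.

**Sharpness.** In $(*)$, two cannot be replaced by three. Take $f$ constant on a triangulated dunce hat, which is contractible but not collapsible [Z]. A relative-perfect gradient would have a single vertex as its only critical simplex, and would therefore collapse the complex to that vertex [F].

## Appendix. The inequalities of [LS]

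Besides Theorem 1, [LS] proves a relative Morse inequality and bounds involving Betti tables. Neither is used above. We include short derivations for completeness. Fix $u$, and write $h_q=\dim H_q(K^u,K^{<u})$.

**Every consistent gradient satisfies $m_q(u)\ge h_q$.** Let $c_q$ be the number of $q$-simplices in $L_u$. Let $p_q$ be the number of pairs $(\sigma,\tau)$ in $L_u$ with $\dim\tau=q$.

Since there is no closed path, these pairs can be ordered so that the submatrix of $\partial_q$ with rows $\sigma$ and columns $\tau$ is triangular with nonzero diagonal. So in $C(L_u)$ we have $\operatorname{rank}\partial_q\ge p_q$, and
$$h_q=c_q-\operatorname{rank}\partial_q-\operatorname{rank}\partial_{q+1}\le c_q-p_q-p_{q+1}=m_q(u).$$
Thus a relative-perfect gradient minimizes every $m_q(u)$.

**Betti tables for $n=2$.** We use the same two exact sequences as [LS]. For arbitrary $n$, see Guidolin and Landi [GL].

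Put $A=K^{u-e_1}$ and $B=K^{u-e_2}$. The Betti table entries $\xi_2^q,\xi_1^q,\xi_0^q$ at $u$ are the dimensions of the homology, from left to right, of the Koszul complex
$$H_q(A\cap B)\xrightarrow{\,s_q\,}H_q(A)\oplus H_q(B)\longrightarrow H_q(K^u).$$
By Mayer–Vietoris, $I_q=\operatorname{coker}s_q$ is a subspace of $H_q(A\cup B)$ of codimension $\xi_2^{q-1}$.

Let $j_q:H_q(A\cup B)\to H_q(K^u)$ be induced by inclusion. Its restriction to $I_q$ has kernel of dimension $\xi_1^q$ and cokernel of dimension $\xi_0^q$. Put $r_q=\operatorname{rank}j_q-\operatorname{rank}(j_q|_{I_q})$, so that $0\le r_q\le\xi_2^{q-1}$. The exact sequence of the pair gives
$$h_q=\dim\operatorname{coker}j_q+\dim\ker j_{q-1}=(\xi_0^q-r_q)+(\xi_1^{q-1}+\xi_2^{q-2}-r_{q-1}).$$
Hence
$$\xi_0^q+\xi_1^{q-1}-\xi_2^{q-1}\ \le\ h_q\ \le\ \xi_0^q+\xi_1^{q-1}+\xi_2^{q-2}.$$
The lower bound passes to $m_q(u)$ for every consistent gradient. The upper bound does so for every relative-perfect one.
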